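\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\wgt}{\mathrm{Wgt}}

\begin{document}
\title[]{Near-existence of bigeodesics in dynamical exponential last passage percolation via a single queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exponential last passage percolation has no non-trivial bigeodesics, but it is not known whether they can appear at exceptional times when the weights are continually resampled. Bhatia proved that, with probability $\Omega(1/\log n)$, there is a time in $[0,1]$ at which the origin is the midpoint of a geodesic of length $2n$ with a prescribed approximate direction. We give a short proof of this theorem. The main step bounds the time-integrated overlap of two semi-infinite geodesics by the inverse square of the difference of their direction parameters. This bound comes from differentiating the mean sojourn time of an M/M/1 queue.
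\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In exponential last passage percolation (LPP), the vertices of $\ZZ^2$ carry independent exponential weights, and a geodesic is an up-right path of largest weight between its endpoints. A bigeodesic is a bi-infinite path all of whose finite pieces are geodesics. Horizontal and vertical lines are trivial examples, and almost surely there are no others \cite{BHS22,BBS20}.

Now let each weight be resampled at rate one. An event of probability zero may then occur at random times, as happens for the infinite cluster in critical planar percolation \cite{GPS10}. This led Bhatia \cite{Bha25} to ask the following.

\begin{question}\label{que:main}
In dynamical exponential LPP, is there ever a time at which a non-trivial bigeodesic is present?
\end{question}

The question is open and appears to be borderline. For a dynamical version of Brownian LPP, the set of such times has Hausdorff dimension zero \cite{Bha26}. In the other direction, the main theorem of \cite{Bha25} says that the finite-scale version of the event has at least logarithmically small probability. The purpose of this paper is to give a simpler proof of that theorem.

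\subsection{Main result}
Write $z=(z_1,z_2)$, $\phi(z)=z_1+z_2$ and $\psi(z)=z_1-z_2$. Let $\Gamma_p^{q,t}$ be the geodesic from $p$ to $q$ at time $t$.

\begin{theorem}[{\cite[Theorem 3]{Bha25}}]\label{thm:main}
Fix $\theta\in(-1,1)$ and $\varepsilon>0$. For $n\in\ZZ$, put $\ell^\theta_{n,\varepsilon}=\{p:\phi(p)=n,\ |\psi(p)-\theta n|\le\varepsilon|n|\}$. There is $c=c(\theta,\varepsilon)>0$ such that, for all sufficiently large $n$,
\[
\PP\big(\0\in\Gamma_p^{q,t}\text{ for some }t\in[0,1],\ p\in\ell^\theta_{-n,\varepsilon},\ q\in\ell^\theta_{n,\varepsilon}\big)\ge \frac{c}{\log n}.
\]
\end{theorem}

The only earlier proof we know of is that of \cite{Bha25}, and we keep its framework: a second moment argument over times and directions, averaging over translations, and the comparison of overlaps with covariances. The difficult part of that proof is an inverse-square decay estimate for covariances of point-to-point passage times. It is obtained there from a decomposition into restricted passage times, together with Dauvergne's hidden invariance \cite{Dau22}, moderate deviation bounds in parallelograms, a local diffusivity estimate and a mesoscopic transversal fluctuation estimate.

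We work with semi-infinite geodesics instead, and this removes the need for the decomposition and for those inputs. Let $\gamma_x^{\rho,t}$ be the semi-infinite geodesic from $x$ at time $t$ with direction parameter $\rho\in(0,1)$. We show that, for $\rho\ne\lambda$ and any $x,y$ on a common row,
\begin{equation}\label{eq:overlap}
\int_0^\infty e^{-t}\,\EE\big|\gamma_x^{\rho,0}\cap\gamma_y^{\lambda,t}\big|\,dt\le\frac1{(\rho-\lambda)^2}.
\end{equation}
The only results on LPP that we quote are Propositions \ref{prop:bus} and \ref{prop:queue}, which give the law of the static Busemann function in one and in two directions. We also need one standard transversal fluctuation bound, and we include its short proof.

\paragraph{\textbf{Notational comments}} We write $\be_1,\be_2$ for the coordinate vectors, $\le$ for the coordinatewise order, and $[\![a,b]\!]=[a,b]\cap\ZZ$. Row $m$ is the set $\{z\in\ZZ^2:z_2=m\}$, and $\Exp(r)$ is the exponential law of rate $r$. The positive constants $C,c$ may change from line to line and never depend on $n$.

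\section{Model definitions and background}

\subsection{Dynamical exponential last passage percolation}
Let $\omega=\{\omega_z\}_{z\in\ZZ^2}$ be i.i.d.\ $\Exp(1)$ variables, and let $\wgt(\pi)=\sum_{z\in\pi}\omega_z$. For $p\le q$, the passage time $T_p^q$ is the maximum of $\wgt(\pi)$ over up-right paths $\pi$ from $p$ to $q$. The a.s.\ unique maximiser is $\Gamma_p^q$. Starting from $\omega^0=\omega$, we replace each weight by a fresh sample at the rings of its own rate one Poisson clock. This defines a stationary process $\{\omega^t\}_{t\ge0}$. A superscript $t$ on any object means that it is computed from $\omega^t$.

\subsection{Busemann functions and the M/M/1 queue}
For $\rho\in(0,1)$, set
\[
s_\rho=\frac{\rho^2}{(1-\rho)^2},\qquad \sigma_\rho(z)=z_1-s_\rho z_2 .
\]
Thus $\sigma_\rho(z)$ is the horizontal displacement of $z$ from the line through $\0$ with direction $(s_\rho,1)$. The next two propositions are stated as in \cite{FS20}, except that we reflect the lattice through $\0$ and parametrise by rates rather than means.

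\begin{proposition}[{\cite[Theorem 4.2]{Sep18}, \cite[Theorem 2.1]{FS20}}]\label{prop:bus}
Fix $\rho\in(0,1)$. Almost surely, for all $x,y\in\ZZ^2$, the limit $B^\rho(x,y)=\lim_{N\to\infty}(T_x^{v_N}-T_y^{v_N})$ exists and is the same for all sequences with $v_N/N\to(s_\rho,1)/(1+s_\rho)$. It satisfies
\[
B^\rho(x,y)+B^\rho(y,z)=B^\rho(x,z),\qquad \omega_x=\min\{B^\rho(x,x+\be_1),B^\rho(x,x+\be_2)\}.
\]
Moreover, $B^\rho(x,x+\be_1)\sim\Exp(\rho)$ and $B^\rho(x,x+\be_2)\sim\Exp(1-\rho)$, and the increments along any fixed down-right path are independent.
\end{proposition}

In particular, $B^\rho(x,y)$ is square integrable and translation covariant, and it does not depend on $\omega_z$ unless $x\le z$ or $y\le z$. Let $\gamma_x^\rho$ be the infinite up-right path from $x$ that always takes the step with the smaller increment of $B^\rho$; almost surely there are no ties. For any up-right path $\pi$ from $x$ to $y$, the two identities above give
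\begin{equation}\label{eq:calib}
\wgt(\pi\setminus\{y\})\le B^\rho(x,y),\quad\text{with equality if $\pi$ is a piece of some }\gamma^\rho_u .
\end{equation}
Hence every finite piece of $\gamma_x^\rho$ is a geodesic.

\begin{proposition}[{\cite[Theorem 3.2]{FS20}, for two directions}]\label{prop:queue}
Let $0<\lambda<\rho<1$. Let $a_i\sim\Exp(\rho)$ and $b_i\sim\Exp(\lambda)$, $i\in\ZZ$, be mutually independent, and put
\[
Q_k=\sup_{l\ge k}\Big(\sum_{i=k}^{l}a_i-\sum_{i=k}^{l-1}b_i\Big).
\]
Then
\[
\big\{\big(B^\rho(k\be_1,(k+1)\be_1),\,B^\lambda(k\be_1,(k+1)\be_1)\big)\big\}_{k\in\ZZ}\ \stackrel{d}{=}\ \big\{(a_k,\ b_k+Q_k-Q_{k+1})\big\}_{k\in\ZZ}.
\]
\end{proposition}

Here $Q_k$ is a sojourn time in the stationary M/M/1 queue with service rate $\rho$ and arrival rate $\lambda$. It is classical that $Q_k\sim\Exp(\rho-\lambda)$. This description of two directions was used in \cite{BBS20} to rule out static bigeodesics. Queueing representations have also been used to study correlations between directions, or between particle species, in \cite{She23,FG25}.

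\subsection{Dynamical Russo--Margulis formula}
The link between covariances and overlaps is due to Chatterjee \cite{Cha14} for Gaussian weights and to Ahlberg, Deijfen and Sfragara \cite{ADS24} for resampling. We adapt their argument to Busemann functions.

A square integrable function $f$ of $\omega$ has the orthogonal Efron--Stein decomposition $f=\sum_Sf_S$, indexed by finite sets $S\subset\ZZ^2$ \cite{ES81}. The term $f_S$ depends only on the weights in $S$, and integrating out any one of them gives zero. Put
\[
\Delta_zf=f-\EE\big[f\mid\{\omega_u\}_{u\ne z}\big]=\sum_{S\ni z}f_S .
\]
The probability that no clock in $S$ rings by time $t$ is $e^{-|S|t}$. So, for $f,g$ of mean zero,
\[
\langle f,g\rangle:=\int_0^\infty\EE[f(\omega^0)g(\omega^t)]\,dt=\sum_{S\ne\emptyset}\frac{\EE[f_Sg_S]}{|S|}.
\]
This is an inner product, and its norm satisfies $\|f\|^2\le\EE f^2$. Since each $S$ contains $|S|$ sites, any square integrable $f,g$ satisfy
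\begin{equation}\label{eq:cov}
\Cov(f,g)=\sum_{z\in\ZZ^2}\langle\Delta_zf,\Delta_zg\rangle,
\end{equation}
and the sum converges absolutely. Define $D^\rho_{x,z}=\Delta_zB^\rho(x,z+\be_1)$. By additivity,
\begin{equation}\label{eq:split}
\Delta_zB^\rho(x,y)=D^\rho_{x,z}-D^\rho_{y,z}.
\end{equation}

\begin{lemma}\label{lem:infl}
For all $\rho,\lambda\in(0,1)$ and $x,y,z\in\ZZ^2$,
\[
\int_0^\infty e^{-t}\,\PP\big(z\in\gamma_x^{\rho,0}\cap\gamma_y^{\lambda,t}\big)\,dt\ \le\ \langle D^\rho_{x,z},D^\lambda_{y,z}\rangle\ \le\ 2\sqrt{\PP(z\in\gamma_x^\rho)\,\PP(z\in\gamma_y^\lambda)} .
\]
\end{lemma}

\begin{proof}
We claim that there is a threshold $\tau\in[0,\infty]$, depending only on $\{\omega_u\}_{u\ne z}$, such that almost surely
\[
D^\rho_{x,z}=(\omega_z-\tau)^+-e^{-\tau}\qquad\text{and}\qquad z\in\gamma_x^\rho\iff\omega_z>\tau .
\]
If $x\not\le z$, take $\tau=\infty$. Otherwise, by \eqref{eq:calib}, $B^\rho(x,z+\be_1)$ is the maximum of $\wgt(\pi\setminus\{u\})+B^\rho(u,z+\be_1)$ over paths $\pi$ from $x$ to points $u$ with $\phi(u)=\phi(z)+1$, and a piece of $\gamma^\rho_x$ attains it. None of the $B^\rho(u,z+\be_1)$ depends on $\omega_z$. Let $M_0$ be the maximum over paths avoiding $z$, with $\max\emptyset=-\infty$, and let $M_1+\omega_z$ be the maximum over paths through $z$. The claim then holds with $\tau=(M_0-M_1)^+$.

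It follows that $\|D^\rho_{x,z}\|^2\le\EE(D^\rho_{x,z})^2\le2\EE e^{-\tau}=2\PP(z\in\gamma^\rho_x)$, and Cauchy--Schwarz gives the upper bound.

For the lower bound, condition on the evolution of all weights except $\omega_z$. This fixes the threshold $\tau$ for $(\rho,x)$ at time $0$ and the threshold $\tau'$ for $(\lambda,y)$ at time $t$. The conditional probability that $z\in\gamma_x^{\rho,0}\cap\gamma_y^{\lambda,t}$ is at most $e^{-\max(\tau,\tau')}$. The weight at $z$ is not resampled with probability $e^{-t}$. So, with $\xi\sim\Exp(1)$, the conditional mean of $D^\rho_{x,z}(\omega^0)D^\lambda_{y,z}(\omega^t)$ is
\[
e^{-t}\,\Cov\big((\xi-\tau)^+,(\xi-\tau')^+\big)=e^{-t}e^{-\max(\tau,\tau')}\big(2+|\tau-\tau'|-e^{-\min(\tau,\tau')}\big)\ge e^{-t}e^{-\max(\tau,\tau')},
\]
where every term is read as zero if a threshold is infinite. Take expectations and integrate over $t$.
\end{proof}

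\section{Last passage percolation preliminaries}

\subsection{A transversal fluctuation estimate}
The following bound is standard. The proof is that of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS23}, and it rests on an identity of Rains \cite{Rai00}.

\begin{proposition}\label{prop:tf}
Let $I\subset(0,1)$ be compact. There are $C,c$ such that, for all $\rho\in I$ and all $z\ge\0$ with $z\ne\0$,
\[
\PP(z\in\gamma_\0^\rho)\le C\exp\big(-c|\sigma_\rho(z)|^3/\phi(z)^2\big).
\]
\end{proposition}

\begin{proof}
Bounded values of $\sigma_\rho(z)$ are covered by the choice of $C$. Reflection in the diagonal sends $\rho$ to $1-\rho$ and $\sigma_\rho(z)$ to $-\sigma_\rho(z)/s_\rho$. So we may assume $\sigma_\rho(z)\le-2$. Let $v=z+\be_1=(k,m)$. Then $k,m\ge1$, $\sigma_\rho(v)\le\sigma_\rho(z)/2$ and $\phi(v)\le2\phi(z)$.

In the rectangle with corners $\0$ and $v$, replace the weight at each north site $u=(i,m)$, $i<k$, by $B^\rho(u,u+\be_1)$. Replace the weight at each east site $u=(k,j)$, $j<m$, by $B^\rho(u,u+\be_2)$, and give $v$ weight zero. The weights in the rectangle are still independent, by Proposition \ref{prop:bus} and the remark after it. By \eqref{eq:calib}, the new passage time from $\0$ to $v$ is $B^\rho(\0,v)$, attained by following $\gamma^\rho_\0$ to the north or east side and then following that side. If $H$ is the sum of the north weights, then $B^\rho(\0,v)-H=B^\rho(\0,m\be_2)$ is a sum of $m$ independent $\Exp(1-\rho)$ variables.

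For $\mu,\nu\in(0,1)$, rescale the north weights to have rate $\mu$ and the east weights to have rate $1-\nu$, and let $G_{\mu,\nu}$ be the resulting passage time. Changing the north rate from $\nu$ to $\mu$ multiplies the law of the weights by $(\mu/\nu)^ke^{-(\mu-\nu)H}$. The previous paragraph, with $\nu$ in place of $\rho$, therefore gives
\[
\EE e^{(\mu-\nu)G_{\mu,\nu}}=\Big(\frac\mu\nu\Big)^k\Big(\frac{1-\nu}{1-\mu}\Big)^m=e^{\Lambda(\mu)-\Lambda(\nu)},\qquad\Lambda(\mu)=k\log\mu-m\log(1-\mu).
\]

Let $0<h\le\rho/4$. If $z\in\gamma^\rho_\0$, then $G_{\rho,\rho}$ is attained by a path that avoids the east side. The same is then true of $G_{\rho-h,\rho}$, since only north weights have increased. Hence $G_{\rho-h,\rho}\le G_{\rho-h,\rho-2h}$. By Markov's inequality and Cauchy--Schwarz,
\[
\PP(z\in\gamma^\rho_\0)^2\le\EE e^{hG_{\rho-h,\rho-2h}}\,\EE e^{-hG_{\rho-h,\rho}}=e^{2\Lambda(\rho-h)-\Lambda(\rho-2h)-\Lambda(\rho)}=e^{-h^2\Lambda''(\mu)}
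\]
for some $\mu\in[\rho-2h,\rho]$. Now $\Lambda''(\mu)=-\sigma_\mu(v)/\mu^2$ and $|\sigma_\mu(v)-\sigma_\rho(v)|\le Ch\phi(v)$. Take $h=c|\sigma_\rho(v)|/\phi(v)$ with $c$ small. Then $h\le\rho/4$ and $\Lambda''(\mu)\ge|\sigma_\rho(v)|/2$, which proves the bound.
\end{proof}

\subsection{Confinement to a tube}
For a constant $\kappa$, define
\[
w=\kappa(n^2\log n)^{1/3},\qquad U_\rho=\{z\in\ZZ^2:z\ge\0,\ z_2\le3n,\ |\sigma_\rho(z)|\le w\}.
\]

\begin{lemma}\label{lem:tube}
Given a compact $I\subset(0,1)$, one can choose $\kappa$ so that, for all large $n$ and all $\rho\in I$,
\[
\EE\big|\{z\in\gamma^\rho_\0:z_2\le3n,\ z\notin U_\rho\}\big|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
If $z\ge\0$, $z_2\le3n$ and $|\sigma_\rho(z)|>w$, then $\phi(z)\le C(n+|\sigma_\rho(z)|)$, and so $|\sigma_\rho(z)|/\phi(z)\ge cw/n$. Proposition \ref{prop:tf} gives $\PP(z\in\gamma^\rho_\0)\le Ce^{-c|\sigma_\rho(z)|w^2/n^2}$. Summing a geometric series in each row bounds the expectation by $Cn(n/w)^2e^{-cw^3/n^2}\le Cn^{3-c\kappa^3}$. Take $\kappa$ large.
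\end{proof}

\section{Outline of the proof}

We take about $n/w$ directions, spaced $w/n$ apart, and a row at distance of order $n$ below the origin. We count the geodesics that start on this row in one of these directions, stay in their tube, and visit $\0$. By translation invariance, each direction contributes at least $1/2$ to the expected count.

For the second moment of the time-integrated count, Lemma \ref{lem:infl} reduces matters to the quantity
\begin{equation}\label{eq:K}
K^{\rho,\lambda}(d)=\sum_{z\in\ZZ^2}\langle D^\rho_{d\be_1,z},D^\lambda_{\0,z}\rangle,\qquad d\in\ZZ,
\end{equation}
whose terms are nonnegative. It plays the role of the covariance of two passage times to infinity. By \eqref{eq:cov} and \eqref{eq:split}, a second difference of $K^{\rho,\lambda}$ is the covariance of two Busemann increments along a row, which the queue bounds by $(\rho-\lambda)^{-2}$. The other terms in the second difference involve geodesics that start far apart and head away from each other, so they vanish in the limit. Two directions $r$ steps apart involve $O(rw)$ values of $d$, each contributing $O(n^2/(rw)^2)$. Summing over $r$ produces a harmonic series, and hence the factor $\log n$.

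\section{Open questions}

Our argument gives no upper bound on the probability in Theorem \ref{thm:main}, and it leaves Question \ref{que:main} open.

\begin{question}
Is the order $1/\log n$ in Theorem \ref{thm:main} sharp?
\end{question}

\section{Proof of Theorem \ref{thm:main}}

Put $\theta_\rho=(s_\rho-1)/(s_\rho+1)$, which is a continuous bijection from $(0,1)$ to $(-1,1)$. Fix a compact interval $I\subset(0,1)$ of positive length $|I|$ on which $|\theta_\rho-\theta|\le\varepsilon/2$, and fix $\kappa$ as in Lemma \ref{lem:tube}. Let $n$ be large, let $J=\lfloor|I|n/w\rfloor$, and choose $\rho_1<\dots<\rho_J$ in $I$ with spacing $w/n$. We abbreviate the index $\rho_j$ to $j$.

Let $E_{j,x}$ be the set of environments in which $\0\in\gamma^j_x$ and every vertex of $\gamma_x^j$ up to row $x_2+3n$ lies in $x+U_j$. For $m\in[\![n,2n]\!]$, define
\[
Y_{j,x}=\int_0^1\ind(\omega^t\in E_{j,x})\,dt,\qquad X_{m,j}=\sum_{x:\,x_2=-m}Y_{j,x},\qquad X_m=\sum_{j=1}^JX_{m,j}.
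\]
Only points $x$ with $-x\in U_j$ contribute to $X_{m,j}$, and there are at most $2w+1$ of them. By Fubini's theorem, the almost sure static properties used above hold almost surely at Lebesgue-almost every time, which is all that these integrals require.

\subsection{The lower bound on the first moment of $X_m$}

\begin{proposition}\label{prop:first}
For every $m\in[\![n,2n]\!]$, we have $\EE X_m\ge J/2$.
\end{proposition}

\begin{proof}
By stationarity and translation invariance,
\[
\EE X_{m,j}=\sum_{z:\,z_2=m}\PP\big(z\in\gamma^j_\0,\text{ and $\gamma^j_\0$ stays in $U_j$ up to row }3n\big).
\]
By Lemma \ref{lem:tube}, the path $\gamma^j_\0$ stays in $U_j$ up to row $3n$ with probability at least $1/2$. When it does, it visits row $m$, because the path is infinite and $U_j$ is finite. So $\EE X_{m,j}\ge1/2$.
\end{proof}

\subsection{The upper bound on the second moment of $X_m$}

\begin{proposition}\label{prop:second}
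There is $m\in[\![n,2n]\!]$ with $\EE X_m^2\le CJ^2\log n$.
\end{proposition}

We use two estimates, proved in the next two subsections. The first, combined with Lemma \ref{lem:infl}, also gives \eqref{eq:overlap}.

\begin{proposition}\label{prop:off}
For all distinct $\rho,\lambda\in(0,1)$ and all $d\in\ZZ$, we have $K^{\rho,\lambda}(d)\le(\rho-\lambda)^{-2}$.
\end{proposition}

\begin{proposition}\label{prop:diag}
For all $\rho\in I$, we have $\sum_{z\in U_\rho}\|D^\rho_{\0,z}\|^2\le Cw$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:second} assuming Propositions \ref{prop:off}, \ref{prop:diag}]
Split the double integral below according to the order of the two times. Stationarity, Lemma \ref{lem:infl} and translation by $-y$ give
\begin{equation}\label{eq:pair}
\EE[Y_{i,x}Y_{j,y}]\le\int_0^1\!\!\int_0^1\PP\big(\0\in\gamma_x^{i,t}\cap\gamma_y^{j,t'}\big)\,dt\,dt'\le2e\,\langle D^i_{x-y,-y},D^j_{\0,-y}\rangle .
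\end{equation}

Let $i\ne j$. If $x$ contributes to $X_{m,i}$ and $y$ to $X_{m,j}$, then $x-y=d\be_1$ with $|d|\le2w+2n|s_i-s_j|\le C|i-j|w$. For fixed $d$, as $m$ and $y$ vary, the right side of \eqref{eq:pair} runs through distinct terms of the nonnegative series $2eK^{i,j}(d)$. So Proposition \ref{prop:off} gives
\[
\sum_{m=n}^{2n}\EE[X_{m,i}X_{m,j}]\le C|i-j|w\cdot\Big(\frac{n}{|i-j|w}\Big)^2=\frac{Cn^2}{w|i-j|}.
\]
For $i=j$, use $X_{m,j}^2\le(2w+1)\sum_{x:\,x_2=-m}Y_{j,x}^2$. By \eqref{eq:pair}, Proposition \ref{prop:diag} and the definition of $w$,
\[
\sum_{m=n}^{2n}\EE X_{m,j}^2\le Cw\sum_{z\in U_j}\|D^j_{\0,z}\|^2\le Cw^2\le\frac{Cn^2\log n}{w}.
\]
Summing over $i,j$ and using $n/w\le CJ$, we get $\sum_{m=n}^{2n}\EE X_m^2\le CJ(n^2/w)\log n\le CnJ^2\log n$. Choose the $m$ with the smallest summand.
\end{proof}

\subsection{Two directions: the proof of Proposition \ref{prop:off}}
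Since $K^{\rho,\lambda}(d)=K^{\lambda,\rho}(-d)$, we may assume $\lambda<\rho$. Write $K=K^{\rho,\lambda}$. For an integer $L\ge1$, put
\[
f=B^\rho(d\be_1,(d+L)\be_1),\qquad g=B^\lambda(\0,-L\be_1).
\]
By \eqref{eq:split}, $\Delta_zf=D^\rho_{d\be_1,z}-D^\rho_{(d+L)\be_1,z}$ and $\Delta_zg=D^\lambda_{\0,z}-D^\lambda_{-L\be_1,z}$. Expand $\langle\Delta_zf,\Delta_zg\rangle$, discard the nonnegative term $\langle D^\rho_{(d+L)\be_1,z},D^\lambda_{-L\be_1,z}\rangle$, and sum over $z$. By \eqref{eq:cov} and translation invariance,
\[
K(d)\le\Cov(f,g)+2K(d+L).
\]
The proposition follows from the next two lemmas on letting $L\to\infty$.

\begin{lemma}
We have $\Cov(f,g)\le(\rho-\lambda)^{-2}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:queue}, we may take
\[
f=\sum_{i=d}^{d+L-1}a_i,\qquad g=Q_0-Q_{-L}-\sum_{i=-L}^{-1}b_i .
\]
Then $\Cov(f,g)=\Cov(f,Q_0)-\Cov(f,Q_{-L})$. So it suffices to show that $0\le\Cov(f,Q_k)\le(\rho-\lambda)^{-2}$ for every $k$.

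We differentiate in the rate, as in the variance formula of \cite{BCS06}. For $0\le h<\rho-\lambda$, let $R(h)=\EE[Q_ke^{hf}]/\EE[e^{hf}]$, so that $R'(0)=\Cov(f,Q_k)$. The number $R(h)$ is the mean of $Q_k$ after the rates of $a_d,\dots,a_{d+L-1}$ are lowered to $\rho-h$. As $Q_k$ is nondecreasing in each $a_i$, this mean lies between the values obtained by lowering none and all of the service rates:
\[
R(0)=\frac1{\rho-\lambda}\le R(h)\le\frac1{\rho-h-\lambda}.
\]
Hence $0\le R'(0)\le(\rho-\lambda)^{-2}$.
\end{proof}

\begin{lemma}
We have $K(d)\to0$ as $d\to+\infty$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\rho$ and $\lambda$. Let $d\ge1$. By Lemma \ref{lem:infl}, only points $z\ge d\be_1$ contribute to \eqref{eq:K}. For these,
\[
\sigma_\lambda(z)-\sigma_\rho(z-d\be_1)\ge(s_\rho-s_\lambda)z_2,\qquad\phi(z)=\sigma_\lambda(z)+(1+s_\lambda)z_2 .
\]
So one of $|\sigma_\lambda(z)|$ and $|\sigma_\rho(z-d\be_1)|$ is at least $c\phi(z)$. By Proposition \ref{prop:tf}, one of $\PP(z\in\gamma^\lambda_\0)$ and $\PP(z\in\gamma^\rho_{d\be_1})$ is then at most $Ce^{-c\phi(z)}$. The upper bound in Lemma \ref{lem:infl} gives $K(d)\le C\sum_{z\ge d\be_1}e^{-c\phi(z)}$, which tends to $0$.
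\end{proof}

\subsection{One direction: the proof of Proposition \ref{prop:diag}}
Let $L=\lfloor2w\rfloor+1$ and $x=L\be_1$. The tubes $U_\rho$ and $x+U_\rho$ are disjoint, so $\EE|\gamma^\rho_x\cap U_\rho|\le1/2$ by Lemma \ref{lem:tube}. By \eqref{eq:split} and Lemma \ref{lem:infl},
\[
\|D^\rho_{\0,z}\|^2\le2\|\Delta_zB^\rho(\0,x)\|^2+2\|D^\rho_{x,z}\|^2\le2\|\Delta_zB^\rho(\0,x)\|^2+4\PP(z\in\gamma_x^\rho).
\]
By \eqref{eq:cov} and Proposition \ref{prop:bus}, the sum over $z\in U_\rho$ is at most $2\Var(B^\rho(\0,x))+2=2L/\rho^2+2\le Cw$.\qed

\subsection{Completion of the proof of Theorem \ref{thm:main}}
Take $m$ as in Proposition \ref{prop:second}. By Proposition \ref{prop:first} and Cauchy--Schwarz,
\[
\PP(X_m>0)\ge\frac{(\EE X_m)^2}{\EE X_m^2}\ge\frac c{\log n}.
\]
If $X_m>0$, then $\omega^t\in E_{j,x}$ for some $j$, some $x$ on row $-m$, and a set of $t\in[0,1]$ of positive measure. Fix one such $t$ outside the null set of times at which the static properties fail.

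Since $x\le\0$, we have $\phi(x)\le-m\le-n$. So $\gamma^{j,t}_x$ contains points $p\le\0\le q$ with $\phi(p)=-n$ and $\phi(q)=n$. Its piece between them is $\Gamma_p^{q,t}$, and this piece contains $\0$. Since $q_2\le n\le x_2+3n$, the points $p,\0,q$ all lie in $x+U_j$, and therefore $|\sigma_j(p)|,|\sigma_j(q)|\le2w$. For $u\in\{p,q\}$ and large $n$,
\[
|\psi(u)-\theta_j\phi(u)|=\frac{2|\sigma_j(u)|}{1+s_j}\le4w\le\frac{\varepsilon n}2 .
\]
As $|\theta_j-\theta|\le\varepsilon/2$, this gives $p\in\ell^\theta_{-n,\varepsilon}$ and $q\in\ell^\theta_{n,\varepsilon}$.\qed

\end{document}
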